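\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\UF}{\mathrm{UF}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Short proofs for structures with o-minimal open core]{Short proofs for pathological structures with o-minimal open core}
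\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Skolemization theorem with which Block Gorman, Caulfield and Hieronymi obtained a structure that has o-minimal open core and definable Skolem functions without being o-minimal. As originally stated, that theorem fails in the absence of a group operation. We give a counterexample, and prove the theorem under a hypothesis that holds whenever the original construction adds no open sets. We also shorten the analysis of their vector space with the exchange property and a dense graph.
\end{abstract}

\maketitle

\section{Introduction}

The open core, a notion due to Miller and Speissegger \cite{MS99}, isolates the topological part of an ordered structure. Block Gorman, Caulfield and Hieronymi \cite{BCH} gave negative answers to four questions of Dolich, Miller and Steinhorn \cite{DMS,DMS2} about o-minimal open cores. This paper reproves these answers. Its main contribution is a short proof of the Skolemization theorem of \cite{BCH}, whose statement turns out to need a correction. That proof is in Section 4, which can be read on its own.\newline

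\noindent Let $\calR$ expand a dense linear order $(R,<)$ without endpoints. Its \textbf{open core} $\calR^{\circ}$ is the structure on $R$ with a predicate for each definable open subset of each $R^n$. Two structures on the same set are \textbf{interdefinable} if they have the same definable sets. A theory $T'$ is an \textbf{open core of $T$} if the open core of each model of $T$ is interdefinable with a model of $T'$.

\begin{question}[{\cite[p.~1408]{DMS}}]
Let $S\subseteq R$. Must $(\calR,S)^{\circ}$, when it is o-minimal, be interdefinable with $\calR^{\circ}$?
\end{question}

\noindent The counterexample in \cite{BCH} is already short. We include a minor variant for completeness and claim nothing new about it.\newline

\noindent The structure $\calR$ is \textbf{definably complete} ($\DC$) if definable subsets of $R$ have suprema and infima in $R\cup\{\pm\infty\}$, and has the \textbf{exchange property} ($\EP$) if definable closure is a pregeometry. For $\NIP$ and related notions, see \cite{S15}.

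\begin{question}[{\cite[p.~1409]{DMS}}]
Do $\DC$, $\EP$ and $\NIP$ force an expansion of an ordered group to be o-minimal?
\end{question}

\begin{question}[{\cite[p.~705]{DMS2}}]
Suppose a theory has $\EP$, and has a complete o-minimal theory of expansions of densely ordered groups as an open core. Is every definable graph in its models nowhere dense?
\end{question}

\noindent Both are refuted in \cite{BCH} by a $\Q(t)$-vector space structure on $\R$. We keep this example and its axioms, and derive its properties by linear algebra, without saturated models. Chini \cite{Chini} has since studied open cores for generic endomorphisms in much greater generality.\newline

\noindent The structure $\calR$ has \textbf{definable Skolem functions} if each definable $A\subseteq R^{m}\times R^n$ contains the graph of a definable function on its projection to $R^m$. It satisfies \textbf{uniform finiteness} ($\UF$) if the finite members of each definable family have bounded size.

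\begin{question}[{\cite[p.~1409]{DMS}}]
Do definable Skolem functions and an o-minimal open core together imply o-minimality?
\end{question}

\noindent The negative answer is deduced from \cite[Theorem 4.1]{BCH}. This asserts that if $T\models\DC+\UF$ and $T'$ is an open core of $T$, then $T'$ is also an open core of an extension of $T$ with definable Skolem functions. \emph{In this generality the assertion is false}: the lexicographic order $\R\times[0,1]$ gives a counterexample (Proposition \ref{prop:counter}).

We therefore use a different hypothesis. Write $\calR\models\LC$ if every \textbf{locally constant} definable function $Z\to R$, with $Z\subseteq R^n$ an arbitrary definable set, has finite image. Theorem \ref{thm:main} gives the full conclusion for every $T\models\LC$. This includes
\begin{itemize}
\item every $T\models\DC+\UF$ whose models expand ordered groups,
\item every $T$ whose models all have o-minimal open core, and
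\item every $T$ for which the construction of \cite{BCH} adds no open sets.
\end{itemize}

\noindent The argument in \cite{BCH} rests on Winkler's theorems \cite{W75} that the Skolem expansion has a model companion and that this companion retains $\UF$. It continues with a back-and-forth description of types and a criterion of Boxall and Hieronymi \cite{BH12}. None of these is needed here. We phrase genericity of the Skolem functions topologically, so that it is visibly first-order. One induction then shows that each existentially definable set is dense in a set definable in the original language. This gives model completeness and preservation of the open core at once. Since $\LC$ depends only on the open core, the step can be repeated. The only model theory used is compactness, the L\"owenheim--Skolem theorem and Robinson's test.\newline

\noindent Generic Skolem functions, configurations, and conditions (F1) and (F2) below come from Winkler \cite{W75}; see \cite{KTW} for another treatment of his construction. The final iteration is that of Kruckman and Ramsey \cite[Corollary 4.9]{KR18}, as in \cite{BCH}. Computing an open core by showing that definable sets are dense in simpler ones is a familiar method; see for instance \cite{MR}. For generic predicates, preservation of an o-minimal open core is due to Dolich, Miller and Steinhorn \cite{DMS3}, and an obstruction closely related to the failure of $\LC$ was identified in \cite[Section 4]{BH12}.

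\subsection*{Notation} All theories extend the theory of dense linear orders without endpoints and need not be complete. A theory has one of the properties above if all its models do. Definability allows parameters. We write $M$ for the universe of $\calM$ and $\varphi(\calM)$ for the set defined by $\varphi$ in $\calM$. Subsets of $M^n$ carry the topology induced by the open boxes, and $\cl$ denotes closure in $M^n$.

\section{Question 1}

Let $\overline{\R}$ be the real ordered field. Its expansion $\R_{\exp}$ by the exponential function is o-minimal \cite{Wilkie}. Fix a dense set $I\subseteq\R$ that is $\dcl$-independent in $\R_{\exp}$. Like \cite{BCH}, we use the fact that every open set definable in $(\R_{\exp},I)$ is definable in $\R_{\exp}$ \cite[2.25]{DMS2}. Put $\tau=\sqrt2$, $A=I\cap(1,\infty)$ and
\[
S=\{-a,\ a^{-\tau},\ a+a^{\tau} \ : \ a\in A\}.
\]

\begin{prop}
The structure $(\overline{\R},S)^{\circ}$ is o-minimal and defines the non-semialgebraic function $x\mapsto x^{\tau}$ on $[1,\infty)$.
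\end{prop}
\begin{proof}
Since $S$ is definable in $(\R_{\exp},I)$, the open core is a reduct of $\R_{\exp}$. The three kinds of elements of $S$ lie in $(-\infty,-1)$, $(0,1)$ and $(2,\infty)$ respectively. So $(\overline{\R},S)$ defines
\[
G=\{(a,b^{\tau}) \ : \ a,b\in A \text{ and } a+b^{\tau}=c+c^{\tau}\text{ for some }c\in A\}.
\]
The equation makes each of $a,b,c$ definable in $\R_{\exp}$ from the other two. By independence none of them differs from both of the others, so $a=b=c$. Hence $\cl(G)$ is the required graph.
\end{proof}

\section{Questions 2 and 3}

Let $\calL=\{<,+,0,1\}$ and let $T$ be the theory of divisible ordered abelian groups with $1>0$. It is o-minimal and eliminates quantifiers. Let $K=\Q(t)$, and add to $\calL$ a unary function symbol $x\mapsto qx$ for each $q\in K$. The theory $T_t$ of \cite{BCH} consists of $T$ and the following axioms.
\begin{itemize}
\item[(T1)] The new functions make $(M,+)$ a $K$-vector space.
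\item[(T2)] For $\Q$-linearly independent $p_1,\dots,p_m\in K$, the set of all tuples $(p_1y,\dots,p_my)$ with $y\in M$ is dense in $M^m$.
\end{itemize}
In particular $x\mapsto tx$ has a dense graph, so no model is o-minimal. To answer both questions we show that $T_t$ has a model on $\R$, satisfies $\DC+\EP+\NIP$, and has $T$ as an open core.

\subsection{Density}

\begin{prop}
Some expansion of $(\R,<,+,0,1)$ is a model of $T_t$.
\end{prop}
\begin{proof}
List as $(p^k,B_k)_{k\in\N}$ all pairs consisting of a $\Q$-linearly independent finite tuple from $K$ and a box with rational corners of the same arity. Recursively choose $r^k\in B_k$ so that all the coordinates $r^k_i$ together are $\Q$-linearly independent. Let $V$ be a $K$-vector space of dimension $2^{\aleph_0}$, and let $e_0,e_1,\ldots\in V$ be $K$-linearly independent. The vectors $p^k_ie_k$ are $\Q$-linearly independent. Both countable families are completed to $\Q$-bases by $2^{\aleph_0}$ elements, so $p^k_ie_k\mapsto r^k_i$ extends to a $\Q$-linear isomorphism $V\to\R$. Transport the scalar multiplication along it.
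\end{proof}

\begin{lemma}\label{lem:matrix}
For each $n\times d$ matrix $P$ over $K$ there is a rational $n\times e$ matrix $A$ such that $P(M^d)$ is a dense subset of $A(M^e)$ in every $\calM\models T_t$.
\end{lemma}
\begin{proof}
Choose $\Q$-linearly independent $p_1,\dots,p_m$ whose $\Q$-span contains the entries of $P$. By (T2), the map $\Lambda(y)=(p_iy_j)_{i\le m,\,j\le d}$ has dense image in $M^{md}$. We have $P=A\circ\Lambda$ for a rational matrix $A$, and $A$ acts continuously.
\end{proof}

\subsection{QE and the exchange property}

\begin{prop}
The theory $T_t$ eliminates quantifiers. In each model, $\dcl(S)$ is the $K$-span of $S\cup\{1\}$. Hence $T_t\models\EP$.
\end{prop}
\begin{proof}
As the order is linear, it suffices to eliminate $\exists y$ from a conjunction of formulas $q_iy=s_i$ and $q_iy<s_i$, where $q_i\neq0$ and the terms $s_i$ do not contain $y$. If an equation occurs, substitute $q_i^{-1}s_i$ for $y$. Otherwise the formula says that the open set $\{w : \bigwedge_i w_i<s_i\}$ meets $P(M)$, where $P$ is the column of the $q_i$. By Lemma \ref{lem:matrix} we may replace $P(M)$ by $A(M^e)$. The result is an $\calL$-formula in the $s_i$, and $T$ eliminates its quantifiers.

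Now let $b\in\dcl(S)$. Then $b$ is the only solution of such a conjunction, with the $s_i$ in the span of $S\cup\{1\}$. By (T2), applied to a basis of the $\Q$-span of the $q_i$, there are nonzero $y$ for which all $q_iy$ are arbitrarily close to $0$. If only inequalities occurred, some $b+y$ would be a second solution. So an equation occurs, and $b$ lies in the span. The reverse inclusion is clear.
\end{proof}

\subsection{Open core}

\begin{thm}
In a model of $T_t$, the closure of each definable set is $\calL$-definable. Consequently $T$ is an open core of $T_t$, and $T_t\models\DC$.
\end{thm}
\begin{proof}
By quantifier elimination and Gaussian elimination, a definable set is a finite union of sets
\[
X=\{a+Py \ : \ y\in M^d,\ Qy<c\},
\]
where $P,Q$ are matrices over $K$ and $<$ is read coordinatewise. By Lemma \ref{lem:matrix}, the set $W=\{(Py,Qy):y\in M^d\}$ is a dense subset of an $\calL$-definable set $W'$. The set $O=\{(u,w):w<c\}$ is open and the map $h(u,w)=a+u$ is continuous. So $X=h(W\cap O)$ has the same closure as the $\calL$-definable set $h(W'\cap O)$. For $\DC$, note that a subset of $M$ has the same upper and lower bounds as its closure.
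\end{proof}

\subsection{Neostability}
Here the arguments are essentially those of \cite{BCH}.

\begin{prop}
All completions of $T_t$ have $\NIP$, and none is strong.
\end{prop}
\begin{proof}
An atomic formula $\varphi(x;y)$ is equivalent to $s(x)<s'(y)$ or $s(x)=s'(y)$ for some terms $s,s'$. In the first case its instances are nested, and in the second they are pairwise equal or disjoint. So they shatter no two-element set. As Boolean combinations of $\NIP$ formulas are $\NIP$, the first claim follows from quantifier elimination. By (T2), the formulas $k<t^jx<k+1$, with rows indexed by $j\in\N$ and columns by $k\in\N$, form an inp-pattern of infinite depth.
\end{proof}

\section{Question 4}

From now on $T$ is a theory in an arbitrary language $\calL$. An extension of $T$ is \textbf{conservative} if it proves no new $\calL$-sentences.

\begin{thm}\label{thm:main}
Suppose $T\models\LC$. Then $T$ has a conservative extension $T_{\Sk}^{\infty}$ with definable Skolem functions, in whose models all definable open sets are $\calL$-definable. In particular, every open core of $T$ is an open core of $T_{\Sk}^{\infty}$.
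\end{thm}

\noindent We first restate the hypothesis. For $Z\subseteq M^n$, let $\lc(Z)$ be the set of all $c\in M$ such that some coordinate is identically $c$ on a nonempty relatively open subset of $Z$.

\begin{lemma}\label{lem:lc}
We have $\calM\models\LC$ if and only if $\lc(Z)$ is finite for all definable $Z$. Moreover, $\calM\models\LC$ if and only if $\calM^{\circ}\models\LC$.
\end{lemma}
\begin{proof}
Restrict the $i$-th coordinate to the points of $Z$ near which it is constant on $Z$. This gives $n$ locally constant definable functions whose images cover $\lc(Z)$. Conversely, a locally constant function with graph $Z$ takes its values in $\lc(Z)$. For the second claim, note that an open box meets $Z$ exactly when it meets $\cl(Z)$. As coordinates are continuous, $\lc(Z)=\lc(\cl(Z))$.
\end{proof}

\subsection{Skolem expansions}

In this subsection $T$ has quantifier elimination. For each $\calL$-formula $\theta(x,y)$ with $|y|=1$ and $T\models\forall x\exists y\,\theta$, add an $|x|$-ary function symbol $f_{\theta}$. Call the resulting language $\calL_{\Sk}$. Restricting to such formulas loses nothing, since any $\theta$ can be replaced by $\theta\vee\neg\exists y\,\theta$.

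A \textbf{configuration} is a formula
\[
\chi(v)=\bigwedge_{i=1}^{k} f_{\theta_i}(x_i)=y_i,
\]
where each $x_i$ is a tuple of variables from $v$ and each $y_i$ is a variable from $v$. We also regard $x_i$ and $y_i$ as coordinate projections on $M^{|v|}$. A set $Z\subseteq M^{|v|}$ is \textbf{free for $\chi$} if
\begin{itemize}
\item[(F1)] $\theta_i(x_i,y_i)$ holds throughout $Z$, for each $i$;
\item[(F2)] $x_i\neq x_j$ holds throughout $Z$ whenever $i\neq j$ and $\theta_i=\theta_j$;
\item[(F3)] no $x_i$ is constant on a nonempty relatively open subset of $Z$.
\end{itemize}
For an $\calL$-definable set, freeness is expressed by an $\calL$-formula in the parameters. So the following are first-order axioms.

\begin{defn}
The theory $T_{\Sk}$ consists of $T$ and the schemes
\begin{itemize}
\item[(S1)] $\forall x\,\theta(x,f_{\theta}(x))$;
\item[(S2)] each nonempty $\calL$-definable set that is free for a configuration $\chi$ contains a solution of $\chi$.
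\end{itemize}
\end{defn}

\noindent The intersection of a free set with an open box is free. Hence (S2) implies that \emph{the solutions of $\chi$ in a free $\calL$-definable set are dense in that set}.

\begin{lemma}\label{lem:cons}
The theory $T_{\Sk}$ is conservative over $T$.
\end{lemma}
\begin{proof}
Let $\calM\models T$. We show that $T_{\Sk}$ is consistent with the theory of $\calM$. By compactness and L\"owenheim--Skolem, we may assume that $\calL$ and $M$ are countable. List the countably many pairs $(\chi,Z)$ with $Z$ nonempty, definable and free for $\chi$. We treat them in turn, assigning finitely many values of the functions $f_{\theta}$ at each step.

Consider the step for $(\chi,Z)$. By (F3), each fiber $\{z\in Z: x_i(z)=c\}$ is closed and nowhere dense in $Z$, so finitely many fibers cannot cover $Z$. Thus there is $z\in Z$ for which none of the values $f_{\theta_i}(x_i(z))$ has been assigned. Set $f_{\theta_i}(x_i(z))=y_i(z)$ for all $i$. These assignments are compatible by (F2) and respect (S1) by (F1). After all steps, choose the remaining values subject to (S1).
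\end{proof}

\subsection{No new open sets}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:key}
Suppose $T\models\LC$ has quantifier elimination. Let $\calM\models T_{\Sk}$ and let $\xi$ be an existential $\calL_{\Sk}(M)$-formula. Then there is an $\calL(M)$-formula $\psi$ such that $\xi(\calN)$ is a dense subset of $\psi(\calN)$ for every model $\calN\supseteq\calM$ of $T_{\Sk}$.
\end{prop}
\begin{proof}
Call $\xi$ \emph{good} if such a $\psi$ exists. Good formulas are closed under disjunction. They are also closed under existential quantification, because projections are continuous. After naming all subterms by new variables, it therefore suffices to show that $\varphi\wedge\chi$ is good for each $\calL(M)$-formula $\varphi(v)$ and each configuration $\chi(v)$.

We use induction on the number $k$ of equations in $\chi$. If $k=0$, take $\psi=\varphi$. Let $k>0$, and write $\chi_i$ for $\chi$ with its $i$-th equation deleted. By (S1) we may assume that every $\theta_i(x_i,y_i)$ is a conjunct of $\varphi$. The set $C=\lc(\varphi(\calM))$ is finite by Lemma \ref{lem:lc}. Let $\Delta$ be the finite set of the formulas
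\begin{itemize}
\item[(a)] $x_i=x_j$, where $i\neq j$ and $\theta_i=\theta_j$;
\item[(b)] $x_i=c$, where $c\in C^{|x_i|}$.
\end{itemize}
Put $\psi=\varphi\wedge\bigwedge_{\delta\in\Delta}\neg\delta$. Then $\varphi\wedge\chi$ is equivalent to the disjunction of $\psi\wedge\chi$ and the formulas $\varphi\wedge\delta\wedge\chi$ with $\delta\in\Delta$. We check that each of these is good.

In every $\calN\supseteq\calM$, the formula $\varphi\wedge\delta\wedge\chi$ is equivalent to
\[
(\varphi\wedge\delta\wedge y_i=y_j)\wedge\chi_i
\qquad\text{or}\qquad
(\varphi\wedge\delta\wedge y_i=d)\wedge\chi_i
\]
in cases (a) and (b) respectively, where $d$ is the parameter $f_{\theta_i}(c)\in M$. Both are good by induction.

The set $\psi(\calM)$ satisfies (F1) and (F2) by construction, and it is relatively open in $\varphi(\calM)$. If some $x_i$ were identically $c$ on a nonempty relatively open subset of $\psi(\calM)$, we would thus have $c\in C^{|x_i|}$, which $\psi$ excludes. So $\psi(\calM)$ is free for $\chi$. By quantifier elimination the extension $\calM\subseteq\calN$ is $\calL$-elementary, so $\psi(\calN)$ is free for $\chi$ too. By (S2), $(\psi\wedge\chi)(\calN)$ is dense in $\psi(\calN)$.
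\end{proof}

\begin{cor}\label{cor:step}
Suppose $T\models\LC$ has quantifier elimination. Then every open set definable in a model of $T_{\Sk}$ is $\calL$-definable, and $T_{\Sk}\models\LC$.
\end{cor}
\begin{proof}
With the notation of Proposition \ref{prop:key},
\[
\xi(\calN)\neq\emptyset\ \Longrightarrow\ \psi(\calN)\neq\emptyset\ \Longrightarrow\ \psi(\calM)\neq\emptyset\ \Longrightarrow\ \xi(\calM)\neq\emptyset.
\]
So each model of $T_{\Sk}$ is existentially closed in every larger model. By Robinson's test, every formula is equivalent modulo $T_{\Sk}$ to an existential one. Proposition \ref{prop:key} now shows that each closed definable set is the closure of an $\calL$-definable set. It is therefore $\calL$-definable, and so is its complement. The last claim follows from Lemma \ref{lem:lc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_0=T$ and $T_{n+1}=(\widehat{T}_n)_{\Sk}$, where $\widehat{T}_n$ is the Morleyization of $T_n$. Morleyization does not change the definable sets. By induction, using Lemma \ref{lem:cons} and Corollary \ref{cor:step}, each $T_n$ is conservative over $T$, satisfies $\LC$, and defines no new open sets. Let $T_{\Sk}^{\infty}=\bigcup_n T_n$, which is conservative over $T$ by compactness. Each of its formulas lies in the language of some $T_n$. So it defines no new open sets, and each formula $\theta(x,y)$ with $|y|=1$ receives a Skolem function at the next stage. Longer tuples $y$ are handled one coordinate at a time.
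\end{proof}

\subsection{Theories satisfying LC}

\begin{prop}\label{prop:lc}
We have $\calM\models\LC$ in each of the following cases:
\begin{enumerate}
\item $\calM^{\circ}$ is o-minimal;
\item $\calM\models\DC+\UF$ and $\calM$ expands an ordered group.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma \ref{lem:lc} we may assume that $\calM$ is o-minimal. Each definable set is then a finite union of definably connected cells \cite[Chapter 3]{vdD}, and a locally constant definable function is constant on each of them.

(2) This reduces to (1) by \cite[Theorem A]{DMS}, but there is a short direct proof. By $\UF$, finiteness is a definable condition in definable families, and a directed definable family of finite sets has finite union. Let $g:Z\to M$ be definable and locally constant, where $Z\subseteq M^n$. For $\varepsilon>0$, an \emph{$\varepsilon$-cube} is a product of intervals $[a,a+\varepsilon]$. Let $Z_{\varepsilon}$ be the set of $z\in Z$ such that $g$ is constant on $Z\cap Q$ for every $\varepsilon$-cube $Q$ containing $z$. Since $Z$ is the directed union of the $Z_{\varepsilon}$, it suffices to show that each $g(Z_{\varepsilon})$ is finite.

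We show by induction on $j\le n$ that $g(Z_{\varepsilon}\cap(M^j\times Q))$ is finite for all $\varepsilon$-cubes $Q\subseteq M^{n-j}$. For $j=0$ this set has at most one element. For the step, fix an $\varepsilon$-cube $Q\subseteq M^{n-j-1}$ and put
\[
A_{r,s}=g\big(Z_{\varepsilon}\cap(M^j\times[r,s]\times Q)\big).
\]
Every $A_{s,s+\varepsilon}$ is finite by induction. So for each $r$, the definable set $\{s\geq r: A_{r,s}\text{ is finite}\}$ contains $r$ and is closed under adding $\varepsilon$. By $\DC$ it is unbounded above. Hence all $A_{r,s}$ are finite, and so is their directed union.
\end{proof}

\noindent To apply Theorem \ref{thm:main} through (1), we ask that all models of $T$ have o-minimal open core. This does not follow from the same property of one model \cite{BE}.

\begin{cor}
Some expansion of a real closed field has definable Skolem functions and o-minimal open core, and is not o-minimal.
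\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to the theory of real closed ordered fields, and let $\calM\models T_{\Sk}^{\infty}$. Let $f$ be the unary Skolem function added at the first stage for a tautology $\theta(x,y)$. The set $M^2$ is free for $f(x)=y$, so the graph of $f$ is dense. Thus $\{x:f(x)>0\}$ is dense and codense.
\end{proof}

\subsection{The need for the hypothesis}

We first show that $\DC+\UF$ cannot replace $\LC$, whatever construction is used.

\begin{prop}\label{prop:counter}
There is a complete theory $T\models\DC+\UF$ which is an open core of itself, but of no consistent extension of $T$ with definable Skolem functions.
\end{prop}
\begin{proof}
Order $M=\R\times[0,1]$ lexicographically, let $E$ be the relation of having the same first coordinate, and let $T$ be the theory of $(M,<,E)$. The order is dense, Dedekind complete and without endpoints, so $T\models\DC$. The projection $M\to\R$ is continuous, so $E$ is closed in $M^2$. This remains true in every model of $T$, and $<$ is open. Hence $T$ is an open core of itself.

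We obtain automorphisms by combining any increasing bijection of $\R$ with any increasing bijections of the individual classes. So there are finitely many orbits on each $M^n$, which bounds the size of the finite instances of each formula. Also, the stabilizer of a finite set $B$ fixes only $B$ and the endpoints of the classes meeting $B$, so
\begin{equation}\label{eq:three}
|\dcl(B)|\le 3|B|.
\end{equation}
These bounds are expressed by first-order sentences. Thus $\UF$ and \eqref{eq:three} hold in all models of $T$.

Let $\calN$ expand a model of $T$ and have definable Skolem functions. Then there is a definable function $s$ with $a<s(a)<b$ for each class $[a,b]$. The union $U$ of the intervals $(a,s(a))$ is definable and open. Suppose $\calN^{\circ}$ is interdefinable with some $\calN'\models T$. Then $\calN'$ defines $U$ and the relations $<$ and $E$ of $\calN$ over a finite set $A$. Take $k>3|A|$ distinct classes $[a_i,b_i]$ and points $u_i\in(a_i,s(a_i))$. Since $s(a_i)=\sup(U\cap[a_i,b_i])$, the $4k$ distinct points $a_i,u_i,s(a_i),b_i$ are definable in $\calN'$ over $A\cup\{u_1,\dots,u_k\}$. As $4k>3(|A|+k)$, this contradicts \eqref{eq:three}.
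\end{proof}

\noindent The gap in \cite{BCH} is in the proof of Theorem 4.8, where Winkler's axioms are applied to an infinite set of tuples lying over an open set. An argument of a Skolem function may be constant on such a set, as the left endpoint of a class is on the interior of that class.\newline

\noindent Finally, we show that Theorem \ref{thm:main} omits no case in which the original construction adds no open sets. Let $T$ have quantifier elimination, and let $T_+$ be $T$ with a Skolem function for every $\calL$-formula and no further axioms. The first step of that construction passes to the existentially closed models of $T_+$. Every model of $T$ embeds $\calL$-elementarily into one of them, and a failure of $\LC$ persists in elementary extensions. So it is enough to prove the following.

\begin{prop}
Let $\calN$ be an existentially closed model of $T_+$ in which all definable open sets are $\calL$-definable. Then the $\calL$-reduct of $\calN$ satisfies $\LC$.
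\end{prop}
\begin{proof}
Let $f$ be the unary Skolem function of a tautology. Then $f(D)=N$ for every infinite $\calL$-definable $D\subseteq N$. Indeed, $D$ has a new point in some $\calL$-elementary extension, and the Skolem functions extend so that $f$ takes any prescribed value there. Now use existential closedness.

Suppose $g:Z\to N$ is $\calL$-definable and locally constant with infinite image. Fix $b\in N$. The set $X=\{z\in Z: f(g(z))=b\}$ is relatively closed in $Z$, so $X=Z\cap\cl(X)$ is $\calL$-definable. Hence $g(X)$ is $\calL$-definable. It is infinite, because $f$ takes the value $b$ on every cofinite subset of $g(Z)$. But $f$ is constant on $g(X)$, a contradiction.
\end{proof}

\end{document}
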